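\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{A short proof of blow-up and condensation for supercritical solutions
of the Nordheim equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of the theorem of Escobedo
and Vel\'azquez on the isotropic Nordheim equation for bosons: if the mass
exceeds the critical mass associated with the energy, then bounded solutions
blow up, and weak solutions acquire a Dirac mass at the origin, in finite
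time. The proof covers every weak solution that conserves mass and energy, and
bounds both times in terms of these two quantities. It uses neither a previous
blow-up criterion nor a theorem on convergence to equilibrium.

\section{Introduction.}

The Nordheim equation \cite{Nor} governs the momentum distribution of a
spatially homogeneous Bose gas at low density. For a distribution $f$ that
depends only on time and on the energy $x=|p|^2/2$, it reads
\begin{equation}\label{eq}
\partial_t f_1=\frac{8\pi^2}{\sqrt2}\int_0^\infty\!\!\int_0^\infty
\frac{\Phi}{\sqrt{x_1}}
\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big]\,dx_3\,dx_4 ,
\end{equation}
where
\[
f_j=f(t,x_j),\qquad x_1+x_2=x_3+x_4,\qquad
\Phi=\min_{1\le j\le4}\sqrt{(x_j)_+}.
\]
The particles are distributed in energy according to
$g=4\pi\sqrt{2x}\,f\,dx$. The mass $M=\int dg$ and the energy $E=\int x\,dg$
are conserved.

The regular equilibria of (\ref{eq}) are $f=(e^{\alpha+\beta x}-1)^{-1}$, with
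$\alpha\ge0$ and $\beta>0$. Exactly one of them has $\alpha=0$ and energy $E$.
We denote it by $f_c=(e^{\beta_cx}-1)^{-1}$. Its mass is
\begin{equation}\label{Mc}
M_c(E)=\frac{\zeta(3/2)}{\zeta(5/2)^{3/5}}
\Big(\frac{4\pi}{3}\Big)^{3/5}E^{3/5}.
\end{equation}
Data with $M>M_c(E)$ are called supercritical. For them, equilibrium requires
a condensate, that is, an atom of $g$ at $x=0$.

Escobedo and Vel\'azquez proved in \cite{EV2} that supercritical data lead to
blow-up and to condensation in finite time. Their argument has two halves.
First, entropy drives mass towards the origin. For bounded solutions this is
shown by means of pointwise lower bounds of Carleman type, and for weak
solutions it is taken from Lu \cite{Lu2}. Second, a concentration near the
origin produces a singularity, by the criterion of their long paper
\cite{EV1}. Other conditions for condensation were found by Lu
\cite{Lu3,Lu4}, and Cai and Lu \cite{CL1,CL2} obtained rates of convergence to
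equilibrium for solutions constructed by approximation.

The closest work to ours, and the simplest treatment of the second half that
we know, is due to Luo and Liu \cite{LL}. For a wide class of kernels they
show that relaxation to a supercritical equilibrium implies condensation. They
prove a logarithmic growth inequality at each dyadic scale, using truncated
exponentials as test functions, and then couple the scales through a weighted
functional. The relaxation itself is imported from \cite{CL2}.

The idea of the present proof is to take the two halves in the opposite order.
Suppose that no condensate appears. Testing the equation with $e^{-\lambda x}$
gives at once a bound on $\int x^{-p}dg_t$ for $p<1/2$, uniform in time. This
bound makes the total collision rate finite. The entropy can then be
differentiated directly along the given solution, even if it is a singular
measure, and so the dissipation is small at some time. The same bound prevents
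any loss of mass at the origin when we pass to the limit. We arrive at a
regular equilibrium of mass $M$ and energy at most $E$, which forces
$M\le M_c(E)$. No relaxation theorem, approximating equation or lower bound on
the solution is needed.

Several ingredients come from earlier work. The positivity of the cubic term
on convex functions is due to Lu \cite{Lu3}. Lemma \ref{growth} is a version
of the one-scale inequality of \cite{LL}, with the same choice of scales and
the same use of the logarithm. Here the exponential is not truncated, so that
the cubic term factorizes, and the inequality is integrated at each scale
separately. Working with $f/(1+f)$ at times of small dissipation follows
\cite{Lu2,EV2}. The only outside result used in the proof is the local Cauchy
theory, which defines the solution whose blow-up is asserted.

Section 2 recalls the two notions of solution and Section 3 states the
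results. The negative moment is estimated in Section 4. Section 5 deals with
the entropy, and Section 6 with measures of small dissipation. The proof is
completed in Section 7, and Section 8 comments on subcritical data.

\section{Weak and mild solutions.}

\subsection{Weak solutions.}

We write
$\Delta\varphi=\varphi(x_3)+\varphi(x_4)-\varphi(x_1)-\varphi(x_2)$.

\begin{definition}\label{weakdef}
A weak solution on $[0,T)$ is a weakly continuous family $(g_t)$ of
nonnegative measures on $[0,\infty)$, of constant mass $M$ and energy $E$,
such that for all $\varphi\in C^2_c([0,\infty))$
\begin{align}
\frac{d}{dt}\int\varphi\,dg_t
&=\frac1{2^{5/2}}\iiint\frac{\Phi\,\Delta\varphi}{\sqrt{x_1x_2x_3}}\,
dg_t(x_1)\,dg_t(x_2)\,dg_t(x_3)\nonumber\\
&\quad+\frac\pi2\iiint\frac{\Phi\,\Delta\varphi}{\sqrt{x_1x_2}}\,
dg_t(x_1)\,dg_t(x_2)\,dx_3\label{weak0}
\end{align}
in the sense of distributions in $t$.
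\end{definition}

Global weak solutions exist for all data of finite mass and energy
\cite{Lu1}. The values given there to the kernels when some $x_j$ vanishes are
irrelevant for us, since we use (\ref{weak0}) only while $g_t(\{0\})=0$. The
conservation laws are part of the notion of solution, as in \cite{Lu1} and in
the proofs of \cite{EV2}. Already for the classical Boltzmann equation, the
weak form alone allows the energy to grow \cite{LW}.

\subsection{Mild solutions.}

Let $\gamma>3$. A mild solution is a function $f\ge0$, with $(1+x)^\gamma f$
bounded on compact time intervals, that satisfies the Duhamel form of
(\ref{eq}) in which the loss term is used as integrating factor. Its Cauchy
theory is as follows.

\begin{theorem}[\cite{EV1}, Section 3]\label{cauchy}
Let $f_0\ge0$ and $(1+x)^\gamma f_0\in L^\infty$, with $\gamma>3$. There is a
unique mild solution with datum $f_0$ on a maximal interval $[0,T_{\max})$.
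The measures $g_t=4\pi\sqrt{2x}\,f(t,x)\,dx$ form a weak solution on this
interval. If $T_{\max}<\infty$, then
$\limsup_{t\to T_{\max}}\|f(t)\|_{L^\infty}=\infty$.
\end{theorem}

\section{The main results.}

\subsection{Blow-up and condensation for supercritical data.}

In both theorems $E>0$ and $M>M_c(E)$, and $T_0=T_0(M,E)$ is the same finite
time.

\begin{theorem}\label{blow}
Let $f_0$ be as in Theorem \ref{cauchy}, with mass $M$ and energy $E$. Then
$T_{\max}\le T_0$, and
$\limsup_{t\to T_{\max}}\|f(t)\|_{L^\infty}=\infty$.
\end{theorem}

\begin{theorem}\label{cond}
Let $g$ be any weak solution on $[0,T)$, $T_0<T\le\infty$, with mass $M$ and
energy $E$. Then $g_t(\{0\})>0$ for some $t\in(0,T_0]$.
\end{theorem}

These are the two main theorems of \cite{EV2}, with the addition that the
bound for $T_{\max}$ depends only on $M$ and $E$.

\subsection{Normalization and notation.}

From now on we divide $g$, $M$, $E$ and $M_c$ by $4\pi\sqrt2$, keeping the same
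letters, and we multiply time by $8\pi^2/\sqrt2$. Thus
$M_c=\int f_c\sqrt x\,dx$ and $E=\int xf_c\sqrt x\,dx$. Constants $C$ depend
only on $M$ and $E$ unless otherwise indicated.

Given a measure $g$ on $(0,\infty)$, we set $F=x^{-1/2}g$ and write its
Lebesgue decomposition as $F=f\,dx+F_{\rm sing}$. On the set
\[
\mathcal C=\{(x_1,x_2,x_3,x_4)\in(0,\infty)^4:\ x_1+x_2=x_3+x_4\},
\]
which is parametrized by any three of the coordinates, we define the collision
measure
\[
d\mu[g]=\Phi\,dF(x_1)\,dF(x_2)\,\big(dF(x_3)+\tfrac12dx_3\big).
\]
On a time interval without condensate, (\ref{weak0}) becomes
\begin{equation}\label{weak}
\int\varphi\,d(g_t-g_s)=\int_s^t\!\!\int_{\mathcal C}\Delta\varphi\,
d\mu[g_\tau]\,d\tau .
\end{equation}

We have the elementary bounds
\begin{equation}\label{kernel}
\int_0^{x_1+x_2}\Phi\,dx_3\le\sqrt{x_1x_2}\,(\sqrt{x_1}+\sqrt{x_2}),\qquad
\Phi\,|\Delta\varphi|\le2\|\varphi'\|_\infty\sqrt{x_1x_2x_3}.
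\end{equation}
The first follows from $\Phi\le\min(\sqrt{x_1},\sqrt{x_2})$. For the second,
note that $|\Delta\varphi|\le2\|\varphi'\|_\infty\min(|x_3-x_1|,|x_3-x_2|)$,
and that on $\mathcal C$ this minimum is at most the median of $x_1,x_2,x_3$.
By (\ref{kernel}) and dominated convergence, (\ref{weak}) holds for all
bounded $\varphi\in C^2$ with bounded derivative, and $\int\varphi\,dg_t$ is
then Lipschitz in $t$.

\section{An upper estimate for a negative moment.}

\begin{proposition}\label{moment}
Let $0<p<1/2$. There is $K_p=K_p(M,E)$ such that, if a weak solution satisfies
$g_s(\{0\})=0$ for all $s\in[t,t+1]$, then $\int x^{-p}dg_t\le K_p$.
\end{proposition}

The proof uses the Laplace transform $U_\lambda(t)=\int e^{-\lambda x}dg_t$.
We set
\[
\omega=2\sqrt{ME},\qquad I_k=(2^{-k},2^{1-k}],\qquad\lambda_k=4k\,2^k,
\]
and fix $k_0=k_0(M)\ge1$ such that $Me^{-2k}\le\frac15\lambda_k^{-3/2}$ for
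all $k\ge k_0$.

\begin{lemma}\label{growth}
Almost everywhere on a time interval without condensate,
$U_\lambda'+\omega U_\lambda\ge0$ for each $\lambda>0$. If $\lambda=\lambda_k$
with $k\ge k_0$, then
\begin{equation}\label{ode}
U_\lambda'+\omega U_\lambda\ge\frac{2^k}{80ek}\,g_t(I_k)^2\,
\big(U_\lambda+\lambda^{-3/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi=e^{-\lambda x}$ in (\ref{weak}). The cubic term equals
$\frac13\iiint H\,dF\,dF\,dF$, where the symmetric function $H(x,y,z)$ is the
sum of the three values of $\Phi\Delta\varphi$ obtained by letting $x$, $y$ or
$z$ be $x_3$. Let $x\le y\le z$. The choice $x_3=z$ contributes a nonnegative
amount, since $\varphi$ is convex. For the other two choices $\Phi=\sqrt x$.
Hence
\begin{align}
H&\ge\sqrt x\,\big[\varphi(z+y-x)+\varphi(z-y+x)-2\varphi(z)\big]\nonumber\\
&=\sqrt x\,e^{-\lambda x}\,e^{-\lambda(z-y)}\big(1-e^{-\lambda(y-x)}\big)^2
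\ \ge\ 0 .\label{factor}
\end{align}

The quadratic term is a gain minus a loss. By the symmetry
$x_3\leftrightarrow x_4$, the gain is
$\int\Phi\,\varphi(x_3)\,dF(x_1)\,dF(x_2)\,dx_3\ge0$. By (\ref{kernel}) and the
inequality $(\sqrt x-\sqrt y)(\varphi(x)-\varphi(y))\le0$, the loss is at most
\[
\frac12\iint(\sqrt x+\sqrt y)\big(\varphi(x)+\varphi(y)\big)\,dg(x)\,dg(y)
\le2U_\lambda\int\sqrt x\,dg\le\omega U_\lambda .
\]
This proves the first assertion.

Now let $\lambda=\lambda_k$ and
$J=\iint_{I_k\times I_k}e^{-\lambda|y-z|}\,dF(y)\,dF(z)$. In the cubic term we
keep the three disjoint regions where one variable is at most $2^{-k-1}$ and
the other two are in $I_k$. Since $\lambda2^{-k-1}=2k$, (\ref{factor}) bounds
this term from below by
\[
(1-e^{-2k})^2J\int_{x\le2^{-k-1}}e^{-\lambda x}dg
\ge\tfrac12J\,(U_\lambda-Me^{-2k}).
\]
In the gain we keep $x_1,x_2\in I_k$ and $x_3\le1/\lambda$, where
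$\Phi=\sqrt{x_3}$. This gives at least
$\frac2{3e}\lambda^{-3/2}F(I_k)^2\ge\frac15\lambda^{-3/2}J$. By the choice of
$k_0$,
\[
U_\lambda'+\omega U_\lambda\ge\tfrac1{10}J\,(U_\lambda+\lambda^{-3/2}).
\]
Finally, cut $I_k$ into $4k$ intervals of length $1/\lambda$. The
Cauchy--Schwarz inequality gives
$J\ge F(I_k)^2/(4ek)\ge2^kg(I_k)^2/(8ek)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
Divide (\ref{ode}) by $U_\lambda+\lambda^{-3/2}$ and integrate. Since
$0\le U_\lambda\le M$,
\[
\int_t^{t+1}g_s(I_k)^2ds\le80ek\,2^{-k}
\big[\omega+\log(1+M\lambda_k^{3/2})\big]\le Ck^22^{-k}.
\]
Let $m(s)=\int x^{-p}dg_s$. As there is no mass at the origin,
\[
\int_t^{t+1}m(s)\,ds\le2^{k_0p}M+C\sum_{k\ge k_0}2^{kp}\,k\,2^{-k/2}<\infty .
\]
The first assertion of Lemma \ref{growth} gives
$U_\lambda(t)\le e^\omega U_\lambda(s)$ for $s\in[t,t+1]$. Since
$m(s)=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}U_\lambda(s)\,d\lambda$, also
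$m(t)\le e^\omega m(s)$. Integrating in $s$ concludes the proof.
\end{proof}

\section{Dissipation of entropy.}

Let $\A$ be the set of nonnegative measures $g$ on $(0,\infty)$ with
\[
\int dg=M,\qquad\int x\,dg\le E,\qquad\int x^{-2/5}dg\le K_{2/5}.
\]
For $g\in\A$ put $\nu=F+dx$, and fix a Borel density $Q:(0,\infty)\to[0,1]$ of
$F$ with respect to $\nu$. Thus
\[
F=Q\nu,\qquad dx=(1-Q)\nu .
\]
We have $Q=f/(1+f)$ Lebesgue-a.e., and $Q=1$ $F_{\rm sing}$-a.e. With
$Q_j=Q(x_j)$, define
\[
D(g)=\int_{\mathcal C}\Phi\,(Q_1Q_2-Q_3Q_4)^2\,d\nu(x_1)\,d\nu(x_2)\,dx_3 .
\]

\begin{proposition}\label{entropy}
If a weak solution remains in $\A$ during a time interval of length $\ell$,
then $D(g_t)\le C/\ell$ for some $t$ in that interval.
\end{proposition}

We need two preliminary estimates. Let $w=x^{-1/3}+x^{1/2}\ge1$. Then
$\int w^{6/5}dg\le C$ on $\A$. From $\Phi\le(x_1x_2x_3)^{1/6}$, the first bound
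in (\ref{kernel}), multilinearity and H\"older's inequality we obtain, for
$g,\tilde g\in\A$ and Borel $h\ge0$,
\begin{gather}
\int h(x_1)\,d\mu[g]\le C\int hw\,dg,\label{rate}\\
\|\mu[g]-\mu[\tilde g]\|\le C\int w\,d|g-\tilde g|
\le C\|g-\tilde g\|^{1/6},\label{holder}
\end{gather}
where $\|\cdot\|$ is the total variation. In particular $\|\mu[g]\|\le C$.

Next let $\psi=-\log Q\in[0,\infty]$. It equals $\log(1+1/f)$ Lebesgue-a.e.\
and vanishes $F_{\rm sing}$-a.e. Distinguishing $f\ge e^{-\sqrt x}$ from
$f<e^{-\sqrt x}$, and using $\log(1+u)\le\sqrt u$ in the latter case, we find
$f\log(1+1/f)\le(1+\sqrt x)f+e^{-\sqrt x/2}$. Therefore
\begin{equation}\label{psi}
\int\psi w\,dg\le C\qquad\text{for }g\in\A .
\end{equation}

We shall test the equation with $\psi^N=\min(\psi,N)$, $N\in\mathbb N$. Put
$P_N(g)=\int\Delta\psi^N\,d\mu[g]$.

\begin{lemma}\label{sign}
For $g\in\A$ we have $P_N(g)\ge-C$ for all $N$, and
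$\liminf_{N\to\infty}P_N(g)\ge\frac14D(g)$.
\end{lemma}

\begin{proof}
The usual symmetrization uses the measure
$\prod_{j=1}^4(1+f_j)\,dx_1dx_2dx_3$. We first construct its analogue $\Pi$
for a general $g$. Let $\Lambda_j$ be the measure on $\mathcal C$ given by
$\nu\otimes\nu\otimes\nu$ in the three coordinates other than $x_j$. Then
\[
(1-Q_i)\Lambda_j=(1-Q_j)\Lambda_i .
\]
Indeed, for $i\ne j$ both sides are $\nu\otimes\nu$ in the two remaining
coordinates, times Lebesgue measure in $x_i$ or in $x_j$ respectively; and
when those two coordinates are fixed, $x_j=\mathrm{const}\pm x_i$. Let
$\Theta=\sum_i(1-Q_i)$, and define $\Pi=\Theta^{-1}\sum_i\Lambda_i$ on
$\{\Theta>0\}$ and $\Pi=0$ elsewhere. Summing over $i$ gives
\begin{equation}\label{Pi}
\Lambda_j=(1-Q_j)\Pi\qquad\text{on }\{\Theta>0\}.
\end{equation}
By construction $\Pi$ is invariant under $x_3\leftrightarrow x_4$ and under
$(x_1,x_2)\leftrightarrow(x_3,x_4)$.

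Write $a=Q_1Q_2$ and $b=Q_3Q_4$. By definition
$\mu[g]=\frac12\Phi a(1+Q_3)\Lambda_4$. The average of $(1+Q_3)(1-Q_4)$ and
$(1+Q_4)(1-Q_3)$ is $1-b$. Hence (\ref{Pi}) yields
\begin{equation}\label{sym}
\int h\,d\mu[g]=\frac12\int h\,\Phi\,a(1-b)\,d\Pi
\end{equation}
for every bounded or nonnegative Borel function $h$ that is symmetric in
$x_3,x_4$ and vanishes on $\{\Theta=0\}$. On that set all $Q_j$ equal $1$, so
we may take $h=\Delta\psi^N$. This function changes sign under
$(x_1,x_2)\leftrightarrow(x_3,x_4)$, and therefore
\[
P_N(g)=\frac14\int\Phi\,(a-b)\,\Delta\psi^N d\Pi
=\frac12\int_{\{a>b\}}\Phi\,(a-b)\,\Delta\psi^N d\Pi .
\]
On $\{a>b\}$ the integrand is at least
$-\Phi\,a(1-b)(\psi(x_1)+\psi(x_2))$. By (\ref{sym}), (\ref{rate}) and
(\ref{psi}),
\[
\int\Phi\,a(1-b)\big(\psi(x_1)+\psi(x_2)\big)\,d\Pi
=4\int\psi(x_1)\,d\mu[g]\le C .
\]
This gives $P_N\ge-C$ and allows us to use Fatou's lemma. On $\{a>b\}$ we have
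$\Delta\psi^N\to\log(a/b)\ge a-b$, the value $+\infty$ being allowed. Thus
\[
\liminf_{N\to\infty}P_N(g)\ge\frac14\int\Phi\,(a-b)^2d\Pi\ge\frac14D(g),
\]
because $\Pi\ge(1-Q_3)\Lambda_4=d\nu(x_1)\,d\nu(x_2)\,dx_3$ by (\ref{Pi}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy}]
Since $\|\mu[g_\tau]\|\le C$, both sides of (\ref{weak}) are integrals of
$\varphi$ against finite measures. So (\ref{weak}) holds for all bounded Borel
$\varphi$, and $g_t$ is Lipschitz in total variation. By (\ref{holder}),
$\mu[g_t]$ is continuous in total variation. Hence $\int\varphi\,dg_t$ is a
$C^1$ function of $t$ for every such $\varphi$.

Define the truncated entropy
\[
S_N(g)=\int_0^\infty\sigma_N(f)\sqrt x\,dx,\qquad
\sigma_N(r)=\int_0^r\min\{\log(1+1/u),N\}\,du .
\]
Since $\sigma_N(r)\le r\log(1+1/r)+r$, (\ref{psi}) gives $0\le S_N\le C$ on
$\A$, uniformly in $N$. The function $\sigma_N$ is Lipschitz, so $S_N(g_t)$ is
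Lipschitz in $t$. It is also concave, which implies
\[
S_N(\tilde g)-S_N(g)\le\int\psi^N(\tilde f-f)\sqrt x\,dx
\le\int\psi^N\,d(\tilde g-g).
\]
Here $\psi^N$ is the function associated with $g$, and the last step uses that
it is nonnegative and vanishes a.e.\ for the singular part of $g$.

Fix $t$ and let $\psi^N$ be associated with $g_t$. We have just shown that
$\tau\mapsto S_N(g_\tau)-\int\psi^Ndg_\tau$ is maximal at $\tau=t$.
Consequently
\[
\frac d{dt}S_N(g_t)=P_N(g_t)
\]
at every interior point where the derivative exists. The time integral of
$P_N(g_t)$ is thus at most $C$. Since $P_N\ge-C$, Fatou's lemma gives
$\int\liminf_NP_N(g_t)\,dt\le C$. Hence $\liminf_NP_N(g_t)\le C/\ell$ for some
$t$, and Lemma \ref{sign} concludes the proof.
\end{proof}

\section{Small dissipation and the critical mass.}

\begin{proposition}\label{gap}
If $M>M_c(E)$, then $\inf_{\A}D>0$.
\end{proposition}

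\begin{proof}
Suppose that $g_n\in\A$ and $D(g_n)\to0$. We shall prove that $M\le M_c$. In
this proof $F_n,\nu_n,Q_n$ are the objects associated with $g_n$. The moment
bounds exclude any loss of mass at $0$ or at $\infty$. Along a subsequence,
therefore, $g_n$ converges weakly to some $g\in\A$, and $Q_n\to Q_*$
weakly-$*$ in $L^\infty(0,\infty)$.

\emph{Step 1: passage to the limit.} Let
\[
\kappa_n(s)=\frac1s\int_0^sQ_n(z)\,Q_n(s-z)\,dz\in[0,1].
\]
If $B\subset(0,\infty)$ is compact, then $\nu_n(B)$ is bounded, and so is
$\int_0^{x_1+x_2}\Phi^{-1}dx_3$ for $x_1,x_2\in B$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{approx}
\iint_{B\times B}\big|Q_n(x)Q_n(y)-\kappa_n(x+y)\big|\,d\nu_n(x)\,d\nu_n(y)
\le C_B\,D(g_n)^{1/2}\to0 .
\end{equation}

We claim that $Q_n\to Q_*$ in $L^1(0,L)$ for every $L$. If $Q_*=0$, this
follows from $Q_n\ge0$. Otherwise take $\chi\in C_c^1(0,\infty)$ with
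$\int\chi Q_*\,dy=1$. Since $dx\le\nu_n$, (\ref{approx}) implies
\[
Q_n(x)\int\chi Q_n\,dy-\int\kappa_n(s)\,\chi(s-x)\,ds\to0
\qquad\text{in }L^1_{\rm loc}(0,\infty).
\]
The second term is bounded and Lipschitz in $x$, uniformly in $n$. The claim
follows from the Arzel\`a--Ascoli theorem and $0\le Q_n\le1$.

It follows that $\kappa_n$ converges locally uniformly on $(0,\infty)$ to the
continuous function $\kappa(s)=s^{-1}\int_0^sQ_*(z)Q_*(s-z)\,dz$. Let $F,\nu,Q$
be associated with $g$. Since $Q_n\nu_n=F_n$, (\ref{approx}) gives in the
limit $F\otimes F=\kappa(x+y)\,\nu\otimes\nu$, that is,
\begin{equation}\label{cauchyeq}
Q(x)Q(y)=\kappa(x+y)\qquad\nu\otimes\nu\text{-a.e.}
\end{equation}

\emph{Step 2: the limit is a regular equilibrium.} In particular
(\ref{cauchyeq}) holds Lebesgue-a.e. Applying $\partial_x-\partial_y$ we get
$Q'\otimes Q=Q\otimes Q'$ in the sense of distributions. Testing in $y$ shows
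that either $Q=0$ a.e.\ or $Q'=-\beta Q$ for some constant $\beta$. As
$Q\le\min(1,f)$ a.e.\ and the mass is finite, in both cases we can write
$Q=Ae^{-\beta x}$ a.e., with $0\le A\le1$ and $\beta>0$. By continuity,
$\kappa(s)=A^2e^{-\beta s}<1$ for all $s>0$.

On the other hand, (\ref{cauchyeq}) says that $\kappa(x+y)=1$ a.e.\ for
$F_{\rm sing}\otimes F_{\rm sing}$. Hence $F_{\rm sing}=0$. Since $M>0$ we have
$A>0$, and
\[
g=f\sqrt x\,dx,\qquad f=\frac1{e^{\alpha+\beta x}-1},\qquad
\alpha=-\log A\ge0 .
\]

\emph{Step 3: its mass is at most $M_c$.} If $\beta\ge\beta_c$, then
$f\le f_c$ and so $M\le M_c$. If $\beta<\beta_c$, then $f_c-f$ has the sign of
$x_0-x$, where $x_0=\alpha/(\beta_c-\beta)\ge0$. Using $\int x\,dg\le E$ we
obtain
\[
0<\int_0^\infty(x_0-x)(f_c-f)\sqrt x\,dx\le x_0\,(M_c-M),
\]
so that $M<M_c$.
\end{proof}

\section{End of the proof of Theorems \ref{blow} and \ref{cond}.}

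\begin{proof}[Proof of Theorem \ref{cond}]
Let $\delta=\min(1,\inf_\A D)$. It depends only on $M$ and $E$, and it is
positive by Proposition \ref{gap}. Suppose that $g_t(\{0\})=0$ for
$0<t\le\ell+2$. By Proposition \ref{moment}, $g_t\in\A$ for
$1\le t\le\ell+1$. Proposition \ref{entropy} then gives $\delta\le C/\ell$.
With this constant $C$, the theorem holds for $T_0=3+C/\delta$ (in the time
unit of Section 3.2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
By Theorem \ref{cauchy}, the mild solution defines a weak solution on
$[0,T_{\max})$, and this solution has no atoms. Theorem \ref{cond} therefore
gives $T_{\max}\le T_0$. The last assertion of Theorem \ref{cauchy} gives the
blow-up of the $L^\infty$ norm.
\end{proof}

\section{Subcritical data.}

Proposition \ref{moment} does not involve the condition $M>M_c(E)$. It
therefore also recovers the fact, observed in \cite{EV2}, that subcritical
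data can blow up and condense.

\begin{corollary}
For all $M,E>0$ there is a bounded, compactly supported $f_0\ge0$, of mass $M$
and energy $E$, such that $T_{\max}\le1$ and every global weak solution with
this datum has a condensate at some time in $(0,1]$.
\end{corollary}

\begin{proof}
Let $f_0=c_1\mathbf 1_{(0,r)}+c_2\mathbf 1_{(0,L)}$, where each term has mass
$M/2$, $r$ is small, and $L$ is chosen to make the energy equal to $E$. Then
$\int x^{-2/5}dg_0\ge\frac M2r^{-2/5}>K_{2/5}$, and Proposition \ref{moment}
applies.
\end{proof}

\begin{remark}
The restriction $p<1/2$ in Proposition \ref{moment} is sharp. The equilibrium
$f_c$ never has a condensate, although
$\int x^{-1/2}dg=\int f_c\,dx=\infty$.
\end{remark}

\end{document}
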